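\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,bm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\bk}[1]{\langle #1 \rangle}
\newcommand{\e}{{\rm e}}
\newcommand{\s}{{\rm scal}}
\newcommand{\sq}{{\rm spin}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Um}{\mathbb{B}}
\newcommand{\ub}{\bar u}
\newcommand{\Pb}{\bar P}
\newcommand{\two}[2]{\left\{{#1\atop #2}\right\}}

\begin{document}

\begin{frontmatter}

\title{Low-energy limit of $N$-photon amplitudes\\ in a constant field at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the irreducible two-loop correction to the low-energy $N$-photon amplitudes of scalar and spinor QED for every $N$ and every helicity assignment. In vacuum and in a constant crossed field the result is a finite sum of generalized Bernoulli polynomials and spinor products. For a generic constant field it gives all orders of the weak-field expansion. We also bring the two-loop effective Lagrangians to a form that needs no mass subtraction, and use it to find the ratio of the two-loop to the one-loop vacuum amplitude at large $N$. For scalar QED this ratio tends to $\alpha\pi$ for all helicities. For spinor QED it tends to $\alpha\pi-\frac{\alpha}{2}h\tan \pi h$, where $h\neq\pm\frac12$ is the mean helicity per photon.
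\end{abstract}

\end{frontmatter}

\section{Introduction}

For energies well below the electron mass, photon amplitudes are generated by the effective Lagrangians of Euler-Heisenberg \cite{eulhei} and Weisskopf \cite{weisskopf}. At one loop this limit is well understood. The vacuum amplitudes are known for all multiplicities and helicities \cite{Martin}. A constant background was included in Ref.~\cite{PartI} (see also Ref.~\cite{Ahumada}), and Lopez-Lopez \cite{PartII} obtained all the helicity components in a constant crossed field.

Much less is known at two loops, apart from the four-photon case (see Ref.~\cite{Ajjath} and references therein). Ritus \cite{Ritus75,Ritus77} expressed the Lagrangians as double proper-time integrals. Their expansion coefficients have been found in closed form for two special backgrounds: self-dual fields, which describe photons of equal helicity \cite{DS1}, and purely magnetic or electric fields \cite{DHRS} (see also Ref.~\cite{DH}). For mixed helicities the coefficients have been tabulated up to ten photons, and the lack of an all-$N$ formula is noted in Refs.~\cite{Martin,DS3,EHS}. An $N$-photon amplitude in a crossed field involves vacuum coefficients with up to $2N$ legs, so these tables stop at $N=5$ in that case.

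A related question is the size of the two-loop correction for many photons. For equal helicities its ratio to the one-loop amplitude tends to $\alpha\pi$ \cite{DS2,DS3}. The same factor corrects pair creation in a weak electric field \cite{LR,AAM}. To our knowledge the limit has not been determined for other helicities.

In this work we solve both problems. The all-$N$ two-loop coefficients are given in Eqs.~\eqref{c2scal} and \eqref{c2spin}, the amplitudes in a constant field in Eqs.~\eqref{ampgen} and \eqref{ampccf}, and the large-$N$ limits in Eq.~\eqref{ratio}. The limits rest on the new representations \eqref{finscal} and \eqref{finspin} of the Lagrangians.

We take Ritus' on-shell renormalized integrals as our starting point. ``Two-loop'' always refers to the one-particle irreducible diagrams, which contain a single charged loop. The reducible diagrams form a separate gauge-invariant set built from one-loop quantities \cite{GK,EHS}. We use $\hbar=c=1$, $\alpha=e^2/4\pi$ and the spinor helicity conventions of Ref.~\cite{Martin}. In curly brackets the upper entry refers to scalar QED and the lower one to spinor QED.

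\section{Low-energy limit of the $N$-photon amplitudes in vacuum}

In this section we collect the known results that will be needed. Define
\begin{equation}\label{ab}
\chi_\pm=\tfrac18\big(F_{\mu\nu}F^{\mu\nu}\pm iF_{\mu\nu}\tilde F^{\mu\nu}\big),\qquad
a=e(\sqrt{\chi_+}+\sqrt{\chi_-}),\qquad b=e(\sqrt{\chi_+}-\sqrt{\chi_-}),
\end{equation}
so that $a^2+b^2=e^2(\bm B^2-\bm E^2)$ and $a^2b^2=-e^4(\bm E\cdot\bm B)^2$. The $l$-loop Lagrangian has the weak-field expansion
\begin{equation}\label{cdef}
\Lc^{(l)}(iF)=\two{1}{-2}(\alpha\pi)^{l-1}\frac{m^4}{(4\pi)^2}\sum_{N\geq4}\sum_{L=0}^N\left(\frac{2e}{m^2}\right)^N c^{(l)}(N,L)\,\chi_+^{L/2}\chi_-^{(N-L)/2},
\end{equation}
with $N$ and $L$ even. The vacuum amplitude with $L$ helicities `$+$' and $N-L$ helicities `$-$' is $(\alpha\pi)^{l-1}c^{(l)}(N,L)$ times a kinematic factor that does not depend on $l$ \cite{Martin}.

Terms of order zero and two in the field are removed by renormalization. \emph{All equations between proper-time integrals are therefore meant order by order in the field, for the orders $N\geq4$.}

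For two proper times $T,T'$ we write $s=T+T'$, $t=T-T'$ and
\begin{equation}
X=a\coth aT,\qquad Y=b\coth bT,\qquad \delta=X-Y,\qquad D=\frac{ab}{\sinh aT\,\sinh bT}.
\end{equation}
On these four functions, a prime or a subscript $s$ means that $T$ is replaced by $T'$ or by $s$. The one-loop Lagrangians are
\begin{equation}\label{oneloop}
\Lc^{(1)}=\two{1}{-2}\frac{1}{(4\pi)^2}\int_0^\infty\frac{dT}{T}\,\e^{-m^2T}\two{D}{XY}.
\end{equation}
At two loops we also need
\begin{equation}
A=X+X'=\frac{a\sinh as}{\sinh aT\sinh aT'},\qquad B=Y+Y',\qquad W=\e^{-m^2s}D_s,
\end{equation}
and the following functions of $\lambda=\ln(B/A)$:
\begin{equation}
\psi=\frac{\lambda}{1-\e^{-\lambda}},\qquad P=\frac{d\psi}{d\lambda},\qquad \Pb=1-P,\qquad M=\frac{d^2\psi}{d\lambda^2}.
\end{equation}
The exchange $a\leftrightarrow b$ interchanges $P$ and $\Pb$. Differentiating $(1-\e^{-\lambda})\psi=\lambda$ once and twice gives
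\begin{equation}\label{alg}
J\equiv A\psi=AP+B\Pb,\qquad AP-B\Pb=(A-B)M=(\delta+\delta')M.
\end{equation}

Ritus' results \cite{Ritus75,Ritus77} then read
\begin{equation}\label{Ritus}
\begin{split}
\Lc^{(2)}&=\two{1}{-2}\frac{\alpha}{(4\pi)^3}\,\Lambda,\\
\Lambda&=-\lim_{\epsilon\to0}\left[\int_\epsilon^\infty\! dT\int_\epsilon^\infty\! dT'\,K+2(\ell_\epsilon-r)\int_0^\infty\! dT\,K_0\right].
\end{split}
\end{equation}
Here $\ell_\epsilon=\ln(m^2\epsilon)+\gamma$ with $\gamma$ Euler's constant, $r_\s=\frac76$, $r_\sq=\frac56$, and
\begin{align}
K_\s&=W\Big[m^2J-(XX'-3a^2)P-(YY'-3b^2)\Pb\Big],\label{Kscal}\\
K_\sq&=W\Big[4m^2EJ+\frac{2a\cosh bt}{\sinh as}AP+\frac{2b\cosh at}{\sinh bs}B\Pb\Big],\label{Kspin}\\
E&=\tfrac12(\cosh as\cosh bt+\cosh bs\cosh at),\\
K_0&=\lim_{T'\to0}T'K=\e^{-m^2T}\two{(m^2+\frac12\partial_T)D}{(4m^2-\partial_T)(XY)}.
\end{align}
These are Eqs.~(4.1)--(4.3) and (4.5)--(4.7) of Ref.~\cite{Martin} with $b\to ib$. In the notation used there, $ABI_0=J$ and $ABI=pP+q\Pb$, and likewise for $\tilde I$. We have integrated the subtraction $K_0/T'$ over $\epsilon<T'<T$ and used the symmetry of $K$ in $T$ and $T'$.

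Finally, write
\begin{equation}\label{Cdef}
\Lambda=\sum_{N\geq4}\frac{(N-3)!}{m^{2N-4}}\sum_{n\ {\rm even}}C_{N,n}\,a^{N-n}b^n .
\end{equation}
Expanding $a^{N-n}b^n$ by means of \eqref{ab}, we get
\begin{equation}\label{CtoC}
c^{(2)}(N,L)=\frac{(-1)^{N/2}(N-3)!}{4\pi^2\,2^N}\sum_{n\ {\rm even}}\Kc_{N,L}(n)\,C_{N,n},
\end{equation}
where
\begin{equation}
\Kc_{N,L}(n)=\sum_j(-1)^j\binom nj\binom{N-n}{L-j}
\end{equation}
is a Krawtchouk polynomial. For even $n$ and $L$ it is invariant under $n\to N-n$ and under $L\to N-L$.

\section{Two-loop coefficients for arbitrary $N$ and helicities}\label{sec-closed}

The obstacle to expanding \eqref{Ritus} is the function $J$, which couples both proper times and both field invariants. It can be factorized with the classical umbral notation for the Bernoulli numbers $\mathcal B_n$ \cite{Rota}. Let $\Um$ be the linear map on polynomials in an auxiliary variable $\kappa$ given by
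\begin{equation}
\Um[\kappa^n]=(-1)^n\mathcal B_n=1,\ \tfrac12,\ \tfrac16,\ 0,\ -\tfrac1{30},\ \dots
\end{equation}
As power series in $\lambda$, we have $\Um[\e^{\kappa\lambda}]=\psi$ and $\Um[\kappa\,\e^{\kappa\lambda}]=P$. Hence
\begin{equation}\label{umbral}
J=\Um\big[A^{1-\kappa}B^\kappa\big],\qquad AP=\Um\big[\kappa A^{1-\kappa}B^\kappa\big].
\end{equation}
Since $\lambda$ vanishes at zero field, each order in the field contains only a polynomial in $\kappa$.

First, set $T=us$ and $T'=\ub s$, with $\ub=1-u$. Then
\begin{equation}
K=\frac{\e^{-m^2s}}{s^4\,u\ub}\,\big(m^2s\,Q_0+Q_1\big),
\end{equation}
where the $Q_\nu$ depend only on $as$, $bs$ and $u$. It is enough to give them at $s=1$, where $t=u-\ub$. With $\sigma(z)=z/\sinh z$ we have $u\ub A=\sigma(au)\sigma(a\ub)/\sigma(a)$, so that
\begin{equation}\label{Theta}
\Theta\equiv u\ub\,D_sA^{1-\kappa}B^\kappa=\sigma(a)^\kappa\,[\sigma(au)\sigma(a\ub)]^{1-\kappa}\;\sigma(b)^{1-\kappa}\,[\sigma(bu)\sigma(b\ub)]^{\kappa}.
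\end{equation}
Using $XX'-3a^2=A\,\sigma(a)(2\cosh at-\cosh a)$, the scalar kernel \eqref{Kscal} gives
\begin{equation}\label{Qscal}
Q_0^\s=\Um[\Theta],\qquad Q_1^\s=\Um[\kappa\Theta]\,\sigma(a)(\cosh a-2\cosh at)+(a\leftrightarrow b).
\end{equation}

Second, we perform the integrals. The part $Q_\nu^{(N)}$ of order $N$ in the field is a polynomial in $u$, symmetric under $u\leftrightarrow\ub$. For a polynomial $p(u)$ and a number $z$, let
\begin{equation}
R_z[p]=\int_0^1du\,\frac{p(u)-\ub\,p(0)-u\,p(1)}{u\ub}+z\,[p(0)+p(1)].
\end{equation}
The integral of $p/(u\ub)$ over $\epsilon/s<u<1-\epsilon/s$ is $R_z[p]+O(\epsilon/s)$ with $z=\ln(s/\epsilon)$. The $K_0$ term in \eqref{Ritus} changes $z$ to $\ln(m^2s)+\gamma-r$. Moreover $\int_0^\infty dx\,\e^{-x}x^j(\ln x+\gamma)=j!\,H_j$, where $H_j$ is the harmonic number and $H_0=0$. In both theories we thus obtain
\begin{equation}\label{CR}
\begin{split}
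\sum_nC_{N,n}\,a^{N-n}b^n&=-(N-2)\,R_{z_0}\big[Q_0^{(N)}\big]-R_{z_1}\big[Q_1^{(N)}\big],\\
z_\nu&=H_{N-2-\nu}-r .
\end{split}
\end{equation}
The values $\beta_z(i,j)=R_z[u^i\ub^j]$ are, for $i,j\geq1$,
\begin{equation}
\beta_z(i,j)=\frac{(i-1)!\,(j-1)!}{(i+j-1)!},\qquad \beta_z(j,0)=\beta_z(0,j)=z-H_{j-1},\qquad \beta_z(0,0)=2z .
\end{equation}

Third, each factor in \eqref{Theta} generates N\"orlund's generalized Bernoulli polynomials $\mathcal B^{(x)}_k$ \cite{Norlund}:
\begin{equation}
\sigma(z)^x\,\e^{yz}=\sum_{k\geq0}d_k(x,y)\,z^k,\qquad d_k(x,y)=\frac{2^k}{k!}\,\mathcal B_k^{(x)}\Big(\frac{x+y}{2}\Big).
\end{equation}
The $d_k$ are polynomials in $x$ and $y$ with rational coefficients. We define the rational numbers
\begin{equation}\label{master}
\begin{split}
\Mc_n^{\nu}(\rho,\tau,\tau')={}&\sum_{i+j+k=N-n}\ \sum_{i'+j'+k'=n}\beta_{z_\nu}(i+i',j+j')\\
&\times\Um\Big[\kappa^\nu\, d_k(\kappa+\nu,\rho)\,d_i(1-\kappa,\tau)\,d_j(1-\kappa,-\tau)\\
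&\qquad\quad\times d_{k'}(1-\kappa,0)\,d_{i'}(\kappa,\tau')\,d_{j'}(\kappa,-\tau')\Big],
\end{split}
\end{equation}
where all indices are non-negative. For even $N$ and $n$ only the even parts of the exponentials contribute. Thus \eqref{master} is $R_{z_\nu}$ applied to the coefficient of $a^{N-n}b^n$ in
\begin{equation}\label{block}
\Um[\kappa^\nu\Theta]\,\sigma(a)^\nu\cosh(\rho a+\tau at)\cosh(\tau'bt).
\end{equation}

Finally, the terms displayed in \eqref{Qscal} are of the form \eqref{block}. By the symmetry of $\Kc_{N,L}$, adding $(a\leftrightarrow b)$ doubles their contribution to \eqref{CtoC}. Therefore, for all even $N\geq4$ and all even $L$,
\begin{equation}\label{c2scal}
\boxed{\begin{aligned}
c^{(2)}_\s(N,L)={}&-\frac{(-1)^{N/2}(N-3)!}{4\pi^2\,2^N}\sum_{n\ {\rm even}}\Kc_{N,L}(n)\\
&\times\Big[(N-2)\Mc^0_n(0,0,0)+2\Mc^1_n(1,0,0)-4\Mc^1_n(0,1,0)\Big],
\end{aligned}}
\end{equation}
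with $z_\nu=H_{N-2-\nu}-\frac76$.

\subsection{Spinor QED}

Inserting \eqref{umbral} into \eqref{Kspin} gives
\begin{equation}\label{Qspin}
\begin{split}
Q_0^\sq&=2\,\Um[\Theta]\cosh a\cosh bt+(a\leftrightarrow b),\\
Q_1^\sq&=2\,\Um[\kappa\Theta]\,\sigma(a)\cosh bt+(a\leftrightarrow b).
\end{split}
\end{equation}
These are again of the form \eqref{block}, and so
\begin{equation}\label{c2spin}
\boxed{\begin{aligned}
c^{(2)}_\sq(N,L)={}&-\frac{(-1)^{N/2}(N-3)!}{\pi^2\,2^N}\sum_{n\ {\rm even}}\Kc_{N,L}(n)\\
&\times\Big[(N-2)\Mc^0_n(1,0,1)+\Mc^1_n(0,0,1)\Big],
\end{aligned}}
\end{equation}
with $z_\nu=H_{N-2-\nu}-\frac56$. In both theories $\pi^2c^{(2)}(N,L)$ is rational.

As an example take $N=4$, and let $w=u\ub$, $\Sigma=a^2+b^2$ and $\Delta=a^2-b^2$. We only need $R_z[1]=2z$, $R_z[w]=1$ and $R_z[w^2]=\frac16$.
\begin{enumerate}
\item[(i)] For scalar QED, $z_0=\frac13$, $z_1=-\frac16$ and
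\begin{align*}
Q_0^{(4)}&=\tfrac1{60}(1-w)^2\,\Sigma^2+\tfrac1{1080}(3-6w-2w^2)\Delta^2,\\
Q_1^{(4)}&=\tfrac1{180}(3-59w-3w^2)\Sigma^2+\tfrac1{1080}(3-4w-238w^2)\Delta^2 .
\end{align*}
Then \eqref{CR} equals $\frac38\Sigma^2+\frac4{81}\Delta^2$. This gives $\pi^2c^{(2)}(4,4)=\frac3{128}$ and $\pi^2c^{(2)}(4,2)=\frac{307}{5184}$.
\item[(ii)] For spinor QED, $z_0=\frac23$, $z_1=\frac16$ and
\begin{align*}
Q_0^{(4)}&=\tfrac1{15}(1-7w+w^2)\Sigma^2+\tfrac1{135}(-21+87w+89w^2)\Delta^2,\\
Q_1^{(4)}&=\tfrac1{90}(-3+29w+3w^2)\Sigma^2+\tfrac1{270}(21-103w+119w^2)\Delta^2 .
\end{align*}
Then \eqref{CR} equals $\frac5{12}\Sigma^2-\frac{263}{324}\Delta^2$. This gives $\pi^2c^{(2)}(4,4)=\frac5{192}$ and $\pi^2c^{(2)}(4,2)=-\frac{391}{2592}$.
\end{enumerate}
All four values agree with the table of Ref.~\cite{Martin}.

\section{Two-loop $N$-photon amplitudes in a constant field}

We now add a constant background $F$. Let $f_i^{\mu\nu}=k_i^\mu\varepsilon_i^\nu-\varepsilon_i^\mu k_i^\nu$ and $f_{\rm tot}=\sum_if_i$. To leading order in the photon momenta, the amplitude is the part of $\Lc^{(l)}(F-if_{\rm tot})$ that is linear in each $f_i$ \cite{Martin,Ahumada}. The sign of $f_{\rm tot}$ only fixes a phase $(-1)^N$, which we choose as in Ref.~\cite{PartII}.

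Let the photons $1,\dots,L$ have helicity `$+$' and the others `$-$'. Here $N$ and $L$ may be odd. With $\phi_i=\frac12F_{\mu\nu}f_i^{\mu\nu}$, the duality and trace relations for $f_i^\pm$ \cite{Martin} give
\begin{equation}\label{shift}
\begin{split}
-\chi_+(F-if_{\rm tot})&=-\chi_+(F)+i\sum_{k\leq L}\phi_k+\tfrac12\sum_{k<k'\leq L}[kk']^2,\\
-\chi_-(F-if_{\rm tot})&=-\chi_-(F)+i\sum_{k> L}\phi_k+\tfrac12\sum_{L<k<k'}\bk{kk'}^2 .
\end{split}
\end{equation}
Define
\begin{equation}
S_j^+=\sum\ \prod_{{\rm pairs}\ kk'}\tfrac12[kk']^2\prod_{{\rm unpaired}\ k}i\phi_k ,
\end{equation}
where the sum runs over all sets of $j$ disjoint pairs of `$+$' photons. Define $S^-_j$ in the same way from the `$-$' photons and $\bk{kk'}^2$.

The $(L-j)$-th power of the shift in the first line of \eqref{shift} has multilinear part $(L-j)!\,S_j^+$, and similarly for the second line. Taylor's formula therefore yields
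\begin{equation}\label{ampgen}
\Gamma^{(l)}_{N,L}(F)=\sum_{j=0}^{\lfloor L/2\rfloor}\ \sum_{j'=0}^{\lfloor (N-L)/2\rfloor}S_j^+S_{j'}^-\left(-\frac{\partial}{\partial\chi_+}\right)^{L-j}\left(-\frac{\partial}{\partial\chi_-}\right)^{N-L-j'}\Lc^{(l)}(F).
\end{equation}
Together with \eqref{cdef}, \eqref{c2scal} and \eqref{c2spin}, this gives each two-loop helicity amplitude to every order in a generic constant field.

\subsection{Constant crossed field}

For a crossed field $\chi_\pm(F)=0$, and each derivative in \eqref{ampgen} selects one term of \eqref{cdef}. Setting $c^{(l)}(N',L')=0$ for $N'<4$, we obtain the finite sum
\begin{equation}\label{ampccf}
\boxed{\begin{aligned}
\Gamma^{(l)}_{N,L}(F)={}&\two{1}{-2}(\alpha\pi)^{l-1}\frac{m^4}{(4\pi)^2}\sum_{j,j'}\left(\frac{2e}{m^2}\right)^{2(N-j-j')}(L-j)!\,(N-L-j')!\\
&\times c^{(l)}\big(2(N-j-j'),\,2(L-j)\big)\;S_j^+S_{j'}^- .
\end{aligned}}
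\end{equation}
In the parametrization $F=f_0^++f_0^-$ of Ref.~\cite{PartII}, $\phi_k=\frac12[k0]^2$ for helicity `$+$' and $\phi_k=\frac12\bk{k0}^2$ for helicity `$-$'. The case $l=1$ is the result of that paper, with the combinatorial factors written out. The case $l=2$, with \eqref{c2scal} and \eqref{c2spin}, is its two-loop correction for all $N$ and $L$.

\section{Two-loop Lagrangians without mass subtraction}

In \eqref{CR} the leading terms cancel at large $N$, which hides the asymptotic behavior. In this section we carry out the cancellation exactly, by integrating by parts in the proper times. Integration by parts in a background field was applied to these Lagrangians in momentum space in Refs.~\cite{Dunne04,DK}. The first identity below is a proper-time version of the radial multiplier identity of Morawetz \cite{Morawetz}.

Let
\begin{equation}
\begin{aligned}
V&=XP+Y\Pb, & U_a&=(XX'+a^2)P=X_sAP,\\
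V'&=X'P+Y'\Pb,\qquad & U_b&=(YY'+b^2)\Pb=Y_sB\Pb,
\end{aligned}
\end{equation}
so that $V+V'=J$. We claim that
\begin{align}
\partial_T(WV)+\partial_{T'}(WV')&=-W\big[m^2J+AB+2\delta\delta'M\big],\label{id1}\\
\partial_T(WV')+\partial_{T'}(WV)&=-W\big[m^2J+2U_a+2U_b-2\delta\delta'M\big].\label{id2}
\end{align}
To see this, use $\partial_TX=a^2-X^2$, $\partial_T\lambda=\delta-\delta_s$ and $\partial_TW=-(m^2+X_s+Y_s)W$. Equation \eqref{alg} gives
\begin{equation}\label{aux}
(X_s+Y_s)J+\delta_s(A-B)M=2U_a+2U_b .
\end{equation}
Since $\partial_TV'+\partial_{T'}V=[2\delta\delta'-\delta_s(A-B)]M$, this proves \eqref{id2}. Similarly,
\begin{equation*}
\partial_TV+\partial_{T'}V'=2U_a+2U_b-A^2P-B^2\Pb+\big[(A-B)^2-2\delta\delta'-\delta_s(A-B)\big]M .
\end{equation*}
By \eqref{alg}, $(A-B)^2M-A^2P-B^2\Pb=-AB$. Together with \eqref{aux}, this proves \eqref{id1}.

Combining the two identities with weights $\frac32$ and $-\frac12$, we find
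\begin{equation}\label{Kscal2}
\begin{split}
K_\s={}&-\tfrac12\partial_T[W(3V-V')]-\tfrac12\partial_{T'}[W(3V'-V)]-\tfrac32WAB\\
&-4W\big[\delta\delta'M-a^2P-b^2\Pb\big].
\end{split}
\end{equation}
The second line is integrable without a cutoff. The remaining contributions to the square bracket in \eqref{Ritus} can be written in terms of
\begin{equation}
g_0=\int_0^\infty dT\,\e^{-m^2T}\big(D-T^{-2}\big).
\end{equation}

The total derivatives give $\int_\epsilon^\infty dT'\,W(3V-V')$ at $T=\epsilon$. On this boundary
\begin{equation}\label{bdry}
\begin{gathered}
V=\epsilon^{-1}+O(\epsilon),\qquad V'=\tfrac12(X'+Y')+O(\epsilon),\\
W=\e^{-m^2T'}D'\big[1-\epsilon(m^2+X'+Y')\big]+O(\epsilon^2).
\end{gathered}
\end{equation}
At order $N$, $WV$ and $WV'$ are $\e^{-m^2s}$ times a homogeneous polynomial of degree $N$, divided by $Ts^2$ and $T's^2$ respectively. For $N\geq4$ the remainders therefore integrate to $O(\epsilon)$, including the region $T'\sim\epsilon$. Using $(X+Y)D=-\partial_TD$, the boundary term becomes $3g_0/\epsilon+\frac12m^2g_0$.

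The term $WAB=\e^{-m^2s}DD'$ factorizes, and
\begin{equation*}
\int_\epsilon^\infty\frac{dT}{T^2}\,\e^{-m^2T}=\frac1\epsilon+m^2(\ell_\epsilon-1)+O(\epsilon).
\end{equation*}
Also $\int_0^\infty dT\,K_0=\frac32m^2g_0$. The three contributions add up to
\begin{equation*}
\Big[\frac{3g_0}\epsilon+\frac{m^2g_0}2\Big]-\Big[\frac32g_0^2+\frac{3g_0}{\epsilon}+3m^2g_0(\ell_\epsilon-1)\Big]+3m^2g_0\Big(\ell_\epsilon-\frac76\Big)=-\frac32g_0^2 .
\end{equation*}
The on-shell mass counterterm has cancelled completely, and we are left with
\begin{equation}\label{finscal}
\boxed{\ \Lambda_\s=\frac32\,g_0^2+4\int_0^\infty\! dT\int_0^\infty\! dT'\;W\big[\delta\delta'M-a^2P-b^2\Pb\big].\ }
\end{equation}
Two special cases provide checks.
\begin{enumerate}
\item[(i)] For $a=b$, \eqref{finscal} becomes $\frac32g_0^2+4a^2\,\partial g_0/\partial m^2$. This is the self-dual result of Ref.~\cite{DS1}.
\item[(ii)] For two negative helicities, put $a=x+y$, $b=x-y$ and $v(z)=z\coth z-1$. To the required order $M=\frac16$, $P=\frac12+\frac\lambda6$, $\delta=2y\,\dot v(xT)$ and $\lambda=\frac{2y}x[v(xT)+v(xT')-v(xs)]$. The coefficient of $y^2$ in \eqref{finscal} is then
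\begin{equation*}
3\,I\Big[\frac{x^2}{\sinh^2z}-\frac{x^2}{z^2}\Big]\,I\Big[\frac{z^2}{\sinh^4z}-\frac1{\sinh^2z}\Big]+4x\,I\Big[\frac{G(z)}{\sinh^2z}-\frac{z^3}{\sinh^4z}+\frac1z\Big],
\end{equation*}
where $I[\,\cdot\,]=\int_0^\infty ds\,\e^{-m^2s}(\,\cdot\,)$, $z=xs$, and
\begin{equation*}
G(z)=\frac43\,z\,v(z)+\frac23\int_0^zdz'\,\big[\dot v(z')\,\dot v(z-z')-4v(z')\big].
\end{equation*}
Expanding in $x$ gives, for $N=4,6,8,10,12$,
\begin{equation*}
\pi^2c^{(2)}_\s(N,N-2)=\tfrac{307}{5184},\quad \tfrac{8563}{259200},\quad \tfrac{273619}{6350400},\quad \tfrac{349609}{3628800},\quad \tfrac{248371939}{768398400}.
\end{equation*}
The first four numbers agree with Ref.~\cite{Martin}. The fifth lies beyond that table, and it completes the six-photon amplitude \eqref{ampccf} with one negative helicity.
\end{enumerate}

\subsection{Spinor QED}

Let $\Omega=\frac12(\cosh as\cosh bt-\cosh bs\cosh at)$, and let subscripts $T,T'$ on $E$ and $\Omega$ denote derivatives. We have
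\begin{equation*}
\frac{2a\cosh bt}{\sinh as}=(2X_s-\partial_T-\partial_{T'})(E+\Omega),
\end{equation*}
and the same with $a\leftrightarrow b$, under which $\Omega\to-\Omega$. With \eqref{alg}, the kernel \eqref{Kspin} becomes
\begin{equation*}
\begin{split}
K_\sq=W\big[&E(4m^2J+2U_a+2U_b)+2\Omega(U_a-U_b)\\
&-(E_T+E_{T'})J-(\Omega_T+\Omega_{T'})(\delta+\delta')M\big].
\end{split}
\end{equation*}
Now use \eqref{id1} and \eqref{id2} with weights $3E$ and $E$:
\begin{equation}
\begin{split}
K_\sq={}&-\partial_T[WE(3V+V')]-\partial_{T'}[WE(3V'+V)]-3WEAB\\
&-W\big[\omega M-\rho_aP-\rho_b\Pb\big],
\end{split}
\end{equation}
where
\begin{equation}\label{rho}
\begin{split}
\omega&=4E\delta\delta'+(\Omega_T+\Omega_{T'})(\delta+\delta'),\\
\rho_a&=2(E_TX+E_{T'}X')+2\Omega\,(XX'+a^2),\qquad \rho_b=\rho_a\big|_{a\leftrightarrow b}.
\end{split}
\end{equation}
The one-loop integrals that occur here are
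\begin{equation}
g_1=\int_0^\infty\! dT\,\e^{-m^2T}\Big(XY-\frac1{T^2}\Big),\qquad \mu=\int_0^\infty\! dT\,\e^{-m^2T}\Big(a^2Y+b^2X-\frac{a^2+b^2}T\Big).
\end{equation}

The boundary term follows from \eqref{bdry}, from $D'E=X'Y'+O(\epsilon^2)$ at $T=\epsilon$, and from $XY(X+Y)=a^2Y+b^2X-\partial_T(XY)$. The factorized term is $WEAB=\e^{-m^2s}(XYX'Y'-a^2b^2)$, and $\int_0^\infty dT\,K_0=3m^2g_1$. These three contributions to the bracket in \eqref{Ritus} are
\begin{equation*}
\Big[\frac{6g_1}\epsilon-5\mu-m^2g_1\Big]-\Big[3g_1^2-\frac{3a^2b^2}{m^4}+\frac{6g_1}\epsilon+6m^2g_1(\ell_\epsilon-1)\Big]+6m^2g_1\Big(\ell_\epsilon-\frac56\Big).
\end{equation*}
All terms linear in $g_1$ cancel, so that
\begin{equation}\label{finspin}
\boxed{\ \Lambda_\sq=3g_1^2-\frac{3a^2b^2}{m^4}+5\mu+\int_0^\infty\! dT\int_0^\infty\! dT'\;W\big[\omega M-\rho_aP-\rho_b\Pb\big].\ }
\end{equation}
No cutoff is needed, because $E_T$ and $\Omega$ vanish at $T=0$ and cancel the poles of $X$ and $Y$, and likewise at $T'=0$.

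\section{The limit of a large number of photons}

Put $s=1$, $T=u$, $T'=\ub$, $a^2=-\pi^2\xi$ and $b^2=-\pi^2\eta$. For a series $\Phi=\sum\Phi_{pq}\xi^p\eta^q$ define
\begin{equation}
[\Phi]_{N,L}=\sum_{p+q=N/2}\Phi_{pq}\;k_{N,L}(2q),\qquad k_{N,L}=\Kc_{N,L}\Big/\binom NL .
\end{equation}
By \eqref{oneloop} and \eqref{CtoC},
\begin{equation}\label{cPhi}
c^{(l)}(N,L)=\frac{(N-3)!}{(2\pi)^N}\binom NL\,\frac{[\Phi^{(l)}]_{N,L}}{(4\pi^2)^{l-1}},
\end{equation}
where $D_s=\sigma(a)\sigma(b)$ and
\begin{equation}
\Phi^{(1)}=D_s\two{1}{\cosh a\cosh b},\qquad \Phi^{(2)}=\sum_{N,n}C_{N,n}\,a^{N-n}b^n .
\end{equation}
The Taylor coefficients of $\sigma(a)$ and $a\coth a$ in $\xi$ are $2+O(4^{-p})$ and $-2+O(4^{-p})$. In both theories, therefore,
\begin{equation}\label{Phi1}
\Phi^{(1)}_{pq}=4+O\big(4^{-\min(p,q)}\big).
\end{equation}

We write $\Phi\simeq\tilde\Phi$ if the Taylor coefficients of the difference tend to zero as $p+q\to\infty$. Our aim is to find $\Phi^{(2)}$ up to this equivalence. Below, $C$ denotes constants independent of $\xi$, $\eta$, $u$, $N$ and $L$.

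First, the terms $g_0^2$ and $g_1^2$ can be dropped. Since \eqref{Phi1} is bounded, their contribution to a coefficient of order $N$ is at most
\begin{equation*}
C\sum_{2\leq n\leq N/2,\ n\ {\rm even}} n\,\frac{(n-2)!\,(N-n-2)!}{(N-3)!}=O(1/N).
\end{equation*}
A term $\iint dT\,dT'\,W(\cdots)$ in $\Lambda$ contributes $D_s\int_0^1du\,(\cdots)$ to $\Phi^{(2)}$. The integrands are symmetric under $u\leftrightarrow\ub$, so estimates are needed only for $0<u\leq\frac12$.

Second, let $d=|1-\xi|$ and $d'=|1-\eta|$. If $\Phi$ is holomorphic for $|\xi|,|\eta|<1$ and $|\Phi|\leq C(dd')^{-2/3}$, then $\Phi\simeq0$. Indeed, its $L^{4/3}$ norms on the tori $|\xi|=|\eta|={\rm const}<1$ are uniformly bounded. The Hausdorff-Young inequality then gives $\sum|\Phi_{pq}|^4<\infty$.

Third, we control $P$ and $M$ in this bidisc through
\begin{equation}
\frac1A=\sum_{n\geq1}\frac{2\sin^2\pi nu}{\pi^2(n^2-\xi)},\qquad u\ub A=\prod_{n\geq1}\frac{1-\xi/n^2}{(1-\xi u^2/n^2)(1-\xi\ub^2/n^2)} .
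\end{equation}
The sum is the mode expansion of the Dirichlet Green's function of $-\partial_u^2+a^2$ at coincident points. It shows that $A$, and likewise $B$, has positive real part. Hence $\lambda$ is holomorphic and $|{\rm Im}\,\lambda|<\pi$. On the closed strip $|{\rm Im}\,\lambda|\leq\pi$ the function $\psi$ has no poles, and its explicit form gives $|P|\leq C|\e^{\lambda/2}|$ and $|M|\leq C\e^{-|{\rm Re}\,\lambda|/2}$.

Since $1-\xi\ub^2=(1-\ub^2)+\ub^2(1-\xi)$ and ${\rm Re}(1-\xi)>0$, the modulus $|1-\xi\ub^2|$ lies between constant multiples of $d+u$. The product formula then shows that
\begin{equation}
|\e^\lambda|\asymp\frac{d'(d+u)}{d\,(d'+u)},
\end{equation}
where $\asymp$ means bounds in both directions. Together with $|D_s|\leq C/(dd')$, this gives two estimates for a holomorphic factor $G$:
\begin{align}
|G|\leq\frac{Cd}{d+u}\quad&\Longrightarrow\quad|D_sGP|\leq\frac{C}{\sqrt{dd'u(d+u)}}\leq\frac{C}{d^{2/3}\,d'^{1/2}\,u^{5/6}},\label{estP}\\
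|G|\leq\frac{Cu\,|\xi-\eta|^2}{(d+u)(d'+u)}\quad&\Longrightarrow\quad|D_sGM|\leq\frac{C}{\sqrt{u\min(d,d')}}.\label{estM}
\end{align}
For \eqref{estM} we may assume $d\leq d'$. Then $|\xi-\eta|\leq2d'$ and $|M|\leq C|\e^{-\lambda/2}|$ give the bound $Cd^{-1/2}u(d+u)^{-3/2}$, which implies the claim. The mirror image of \eqref{estP} holds for $\Pb$. By the second step, all such terms are $\simeq0$ after integration over $u$.

Finally, the partial fraction expansion of $\coth$ gives
\begin{equation}\label{delta}
\delta=-2u(\xi-\eta)\sum_{n\geq1}\frac{n^2}{(n^2-\xi u^2)(n^2-\eta u^2)},
\end{equation}
and the same for $\delta'$ with $u\to\ub$. Thus $\delta\delta'$ satisfies the hypothesis of \eqref{estM}. The rest of the integrand in \eqref{finscal} is
\begin{equation*}
-a^2P-b^2\Pb=\pi^2\big[1-(1-\xi)P-(1-\eta)\Pb\big],
\end{equation*}
and its last two terms are covered by \eqref{estP}. We conclude that
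\begin{equation}\label{asscal}
\Phi^{(2)}_\s\simeq4\pi^2\,\Phi^{(1)}_\s .
\end{equation}

\subsection{Spinor QED}

At fixed $s$ we have $\partial_u=\partial_T-\partial_{T'}$ and $\partial_uP=(\delta-\delta')M$. Hence
\begin{equation}
\omega M=\big(4E\delta\delta'+2\Omega_T\delta+2\Omega_{T'}\delta'\big)M-\partial_u\Omega\,\partial_uP .
\end{equation}
The entire function $\Omega$ vanishes at $\xi=\eta$ and at $T=0$. Therefore $|\Omega_T|\leq C|\xi-\eta|$ and $|\Omega_{T'}|\leq Cu|\xi-\eta|$. By \eqref{delta}, the first term is covered by \eqref{estM}.

We integrate the second term by parts, using $P=\frac12$ at $u=0,1$. Its effect in \eqref{finspin} is to replace $\rho_a$ and $\rho_b$ by
\begin{equation}
\hat\rho_a=\rho_a-\tfrac12\partial_u^2\Omega,\qquad \hat\rho_b=\rho_b+\tfrac12\partial_u^2\Omega .
\end{equation}

On the compact set $|\xi|,|\eta|\leq1$, $0\leq u\leq\frac12$, the only singularity of $\hat\rho_a$ is the pole of $X'$ at $\xi\ub^2=1$. We can thus write $\hat\rho_a=\mathcal N(\xi)/(1-\xi\ub^2)$, with $\mathcal N$ holomorphic in $\xi,\eta,u$ near this set. At $u=0$ the coefficient of $X'$ in \eqref{rho} is $2(E_{T'}+\Omega_T)=4a\sinh a\cosh b$, which vanishes at $\xi=1$. Hence $\mathcal N(1)=O(u)$. It follows that $\rho_a^*=\hat\rho_a|_{\xi=1}$ is holomorphic in $\eta$ and $u$, and that
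\begin{equation}
|\hat\rho_a-\rho_a^*|=\left|\frac{\mathcal N(\xi)-\mathcal N(1)-\ub^2(1-\xi)\rho_a^*}{1-\xi\ub^2}\right|\leq\frac{Cd}{d+u}.
\end{equation}

Define $\rho_b^*=\hat\rho_b|_{\eta=1}$ in the same way. At $\xi=\eta=1$ the two functions take a common value $\rho^{**}(u)$, because there $\Omega=0$ and $X=Y$. Moreover $|\rho_b^*-\rho^{**}|\leq Cd$ and $|\rho_a^*-\rho^{**}|\leq Cd'$. By \eqref{estP} and its mirror image, both $\hat\rho_a$ and $\hat\rho_b$ may be replaced by $\rho_a^*+\rho_b^*-\rho^{**}$. Since $P+\Pb=1$, we obtain $\Phi^{(2)}_\sq\simeq D_s\mathcal H$, where
\begin{equation}
\mathcal H=5(a\sinh a\cosh b+b\sinh b\cosh a)-\int_0^1du\,(\rho_a^*+\rho_b^*-\rho^{**})
\end{equation}
is holomorphic near the closed bidisc. The first term comes from $5\mu$.

It remains to evaluate $\mathcal H$ at $\xi=1$, that is, at $a=i\pi$. There $X=-X'=\pi\cot\pi u$, $E-\Omega=-\cosh b\cos2\pi u$ and $\Omega=\frac12(\cosh b\cos2\pi u-\cosh bt)$. This gives
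\begin{equation}
\rho_a^*=8\pi^2\cosh b\,\cos^2\pi u+\partial_u\Big[2\pi\,\Omega\cot\pi u-\tfrac12\partial_u\Omega\Big].
\end{equation}
Since $\Omega=u\,b\sinh b+O(u^2)$, the square bracket equals $\frac32b\sinh b$ at $u=0$. By symmetry it takes the opposite value at $u=1$. Hence $\int_0^1du\,\rho_a^*=4\pi^2\cosh b-3b\sinh b$, and
\begin{equation}
\mathcal H|_{\xi=1}=-4\pi^2\cosh b-2b\sinh b .
\end{equation}
Thus $\mathcal H$ agrees with $4\pi^2\cosh a\cosh b+2(a\sinh a\cosh b+b\sinh b\cosh a)$ on $\xi=1$, and by symmetry on $\eta=1$. The difference is divisible by $(1-\xi)(1-\eta)$, so its product with $D_s$ is bounded. Therefore
\begin{equation}\label{asspin}
\Phi^{(2)}_\sq\simeq4\pi^2\,\Phi^{(1)}_\sq+\Psi,\qquad \Psi=2\big(a^2\,b\coth b+b^2\,a\coth a\big).
\end{equation}

\subsection{Helicity components}

To pass to fixed helicities we use a bound of Harrow, Kolla and Schulman (Ref.~\cite{HKS}, Sec.~2). There is a constant $c_0>0$ such that, for all $N$ and all integers $0\leq L,n\leq N/2$,
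\begin{equation}\label{HKS}
|k_{N,L}(n)|\leq\e^{-c_0Ln/N}.
\end{equation}
By the symmetries of $\Kc_{N,L}$ we may assume $L\leq N/2$, and \eqref{HKS} gives $\sum_q|k_{N,L}(2q)|\leq CN/(L+1)$. On the other hand, expanding
\begin{equation*}
\sum_{p+q=N/2}(x+y)^{2p}(x-y)^{2q}=\frac{(x+y)^{N+2}-(x-y)^{N+2}}{4xy}
\end{equation*}
shows that
\begin{equation}
Z\equiv\sum_qk_{N,L}(2q)=\frac{(N+1)(N+2)}{2(L+1)(N-L+1)}\geq\frac{N}{2(L+1)}.
\end{equation}
Hence $\Phi\simeq0$ implies $[\Phi]_{N,L}=o(Z)$, uniformly in $L$.

Now let $N\to\infty$ with $N,L$ even and $(2L-N)/N\to h$. There are two cases.
\begin{enumerate}
\item[(i)] If $|h|=1$, then $Z\to\infty$. Equation \eqref{Phi1} and $|k_{N,L}|\leq1$ give $[\Phi^{(1)}]_{N,L}=4Z+O(1)$, while $[\Psi]_{N,L}=O(1)$.
\item[(ii)] If $|h|<1$, then $Z$ is bounded and $k_{N,L}(2q)\to h^{2q}$ at fixed $q$. By \eqref{HKS}, dominated convergence applies at both ends of the sum over $q$. We get
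\begin{equation*}
[\Phi^{(1)}_\s]_{N,L}\to\frac{4\pi h}{\sin\pi h},\qquad[\Phi^{(1)}_\sq]_{N,L}\to-\frac{4\pi h}{\tan\pi h},\qquad[\Psi]_{N,L}\to8\pi^2h^2,
\end{equation*}
with the values at $h=0$ defined by continuity.
\end{enumerate}
Inserting \eqref{asscal} and \eqref{asspin} into \eqref{cPhi}, we find for the vacuum amplitudes
\begin{equation}\label{ratio}
\boxed{\begin{aligned}
\Gamma^{(2)}_\s\big/\Gamma^{(1)}_\s&\longrightarrow\alpha\pi, && -1\leq h\leq1,\\
\Gamma^{(2)}_\sq\big/\Gamma^{(1)}_\sq&\longrightarrow\alpha\pi-\frac\alpha2\,h\tan\pi h,\quad && -1\leq h\leq1,\quad h\neq\pm\tfrac12 .
\end{aligned}}
\end{equation}
At $h=\pm\frac12$ the leading one-loop spinor term vanishes, but the two-loop one does not. The limit $\alpha\pi$ of Refs.~\cite{DS2,DS3} is the case $L=N$. It persists for all helicities in scalar QED, but in spinor QED only for $h=0,\pm1$.

The extra spinor term has a simple meaning. In $\Phi^{(1)}_\sq$, replace the spin factor $\cosh a\cosh b$ by $\cosh\frac{ga}2\cosh\frac{gb}2$, with Schwinger's value $\frac g2=1+\frac\alpha{2\pi}$ \cite{Schwinger}. To first order in $\alpha$, this changes $\Phi^{(1)}_\sq$ by $\alpha\pi\,\Psi/4\pi^2$, which is exactly the contribution of $\Psi$ to the amplitude. The helicity dependence in \eqref{ratio} thus reflects the anomalous magnetic moment. As $g$ was not an input, this is also a check of \eqref{finspin}. The idea of reading the leading two-loop singularity in terms of single-electron radiative corrections is due to Lebedev and Ritus \cite{LR}, who studied the imaginary part of the Lagrangian.

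\section{Summary and Outlook}

We have obtained the irreducible two-loop low-energy photon amplitudes of scalar and spinor QED for all multiplicities and helicities. They are finite sums in vacuum and in a constant crossed field, and explicit weak-field series in a generic constant field. We have also removed the mass subtraction from the two-loop Lagrangians, and found the large-$N$ limit of the two-loop correction as a function of the mean helicity.

For equal helicities, the factor $1+\alpha\pi$ is conjectured to exponentiate at higher loops \cite{DS3}. We have not addressed that conjecture. Equation \eqref{ratio} shows that any extension of it to mixed helicities in spinor QED must depend on $h$.

\begin{thebibliography}{99}

\bibitem{eulhei} W. Heisenberg and H. Euler, Z. Phys. 98 (1936) 714.

\bibitem{weisskopf} V. Weisskopf, Kong. Dans. Vid. Selsk. Math-fys. Medd. XIV, No. 6 (1936).

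\bibitem{Martin} L. C. Martin, C. Schubert and V. M. Villanueva Sandoval, Nucl. Phys. B 668 (2003) 335, hep-th/0301022.

\bibitem{PartI} N. Ahmadiniaz, M. A. Lopez-Lopez and C. Schubert, \emph{Low-energy limit of N-photon amplitudes in a constant field}, arXiv:2312.07047.

\bibitem{Ahumada} I. Ahumada, P. Copinger and J. P. Edwards, \emph{Low-energy multi-photon scattering at tree-level and one-loop order in a homogeneous electromagnetic field}, arXiv:2507.22308.

\bibitem{PartII} M. A. Lopez-Lopez, \emph{Low-energy limit of N-photon amplitudes in a constant field: Part II}, arXiv:2408.16474.

\bibitem{Ajjath} Ajjath A H, E. Chaubey and H.-S. Shao, \emph{Light-by-light scattering: asymptotic expansions, Coulomb resummation and NLO corrections}, arXiv:2604.00099.

\bibitem{Ritus75} V. I. Ritus, Sov. Phys. JETP 42 (1975) 774.

\bibitem{Ritus77} V. I. Ritus, Sov. Phys. JETP 46 (1977) 423.

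\bibitem{DS1} G. V. Dunne and C. Schubert, JHEP 08 (2002) 053, hep-th/0205004.

\bibitem{DHRS} G. V. Dunne, A. Huet, D. Rivera and C. Schubert, \emph{Closed-form weak-field expansion of two-loop Euler-Heisenberg Lagrangians}, hep-th/0609065.

\bibitem{DH} G. V. Dunne and Z. Harris, \emph{On the higher loop Euler-Heisenberg trans-series structure}, arXiv:2101.10409.

\bibitem{DS3} G. V. Dunne and C. Schubert, \emph{Multiloop information from the QED effective Lagrangian}, hep-th/0409021.

\bibitem{EHS} J. P. Edwards, A. Huet and C. Schubert, \emph{On the low-energy limit of the QED N-photon amplitudes: part 2}, arXiv:1807.10697.

\bibitem{DS2} G. V. Dunne and C. Schubert, JHEP 06 (2002) 042, hep-th/0205005.

\bibitem{LR} S. L. Lebedev and V. I. Ritus, Sov. Phys. JETP 59 (1984) 237.

\bibitem{AAM} I. K. Affleck, O. Alvarez and N. S. Manton, Nucl. Phys. B 197 (1982) 509.

\bibitem{GK} H. Gies and F. Karbstein, JHEP 03 (2017) 108, arXiv:1612.07251.

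\bibitem{Rota} G.-C. Rota and B. D. Taylor, SIAM J. Math. Anal. 25 (1994) 694.

\bibitem{Norlund} N. E. N\"orlund, \emph{Vorlesungen \"uber Differenzenrechnung}, Springer, 1924.

\bibitem{Dunne04} G. V. Dunne, JHEP 02 (2004) 013, hep-th/0311167.

\bibitem{DK} G. V. Dunne and M. Kras\v{n}ansk\'y, JHEP 04 (2006) 020.

\bibitem{Morawetz} C. S. Morawetz, Proc. Roy. Soc. A 306 (1968) 291.

\bibitem{HKS} A. W. Harrow, A. Kolla and L. J. Schulman, Theory of Computing 10 (2014) 55, arXiv:1209.4148.

\bibitem{Schwinger} J. Schwinger, Phys. Rev. 73 (1948) 416.

\end{thebibliography}

\end{document}
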